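\documentclass[reqno,11pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\gJ}{\mathscr J}
\newcommand{\gR}{\mathscr R}
\newcommand{\gL}{\mathscr L}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Semigroups with equivalent Sch\"utzenberger categories}
\author{Claude}
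\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa and Steinberg proved that semigroups with local units whose Karoubi envelopes are equivalent have equivalent Sch\"utzenberger categories, and they left the converse open. In this paper we settle the question. For arbitrary semigroups $S$ and $T$ with local units, we show that $\DD(S)$ and $\DD(T)$ are equivalent if and only if $\KK(S)$ and $\KK(T)$ form what we call a dual pair in some category with a proper factorization system. We deduce that the converse is true whenever one of the semigroups is finite, compact, commutative or a stable monoid. In these cases the corresponding converse for actions holds as well.

In general the converse is false. We give a counterexample consisting of two monoids, and another consisting of two countable locally finite semigroups.
\end{abstract}

\maketitle

\section{Introduction}

The Karoubi envelope $\KK(S)$ of a semigroup $S$ entered semigroup theory through Tilson's work~\cite{Tilson}. For semigroups with local units it is a complete invariant of Morita equivalence~\cite{Lawson,FLS}, and for the syntactic semigroup of a subshift it is an invariant of flow equivalence~\cite{CSflow}. Costa and Steinberg~\cite{CS} enlarged $\KK(S)$ to the Sch\"utzenberger category $\DD(S)$, in which every element of $S$, idempotent or not, is an object. Their main theorem~\cite[Theorem~4.5]{CS} lifts an equivalence $\KK(S)\to\KK(T)$ to an equivalence $\DD(S)\to\DD(T)$, provided that $S$ and $T$ have local units. Immediately after~\cite[Corollary~4.6]{CS} they raise the converse question: does $\DD(S)$ determine $\KK(S)$ up to equivalence?

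The closest subsequent work known to us is that of Mary~\cite{Mary}. He points out that the Sch\"utzenberger category of a monoid is its Freyd completion, that is, the free category with a proper factorization system on it (see Grandis~\cite{Grandis}). He then reconstructs the monoid from this category together with a strict factorization system and a distinguished object, and he describes Morita equivalence of monoids by means of functors that respect the factorization systems. The difficulty in the question of Costa and Steinberg is that a bare equivalence need not respect them. Already for a semigroup with seven elements, an automorphism of $\DD(S)$ can send an idempotent to a non-regular element (Remark~\ref{r:seven}).

Here we determine how two such factorization systems on one category are related. After inverting the arrows that lie in the left class of one system and in the right class of the other, the two systems merge. The two Karoubi envelopes survive as full subcategories, tied to each other by annihilator conditions, and we say that they form a \emph{dual pair}. Our main result, Theorem~\ref{t:main}, states that for arbitrary semigroups $S$ and $T$ with local units, $\DD(S)$ and $\DD(T)$ are equivalent if and only if $\KK(S)$ and $\KK(T)$ are equivalent to the two members of a dual pair.

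This leads to two answers to the question. In general the answer is negative (Theorem~\ref{t:counter}): the endomorphism monoids of the abelian groups
\[
\bigoplus_{n\geq 1}(\ZZ/8\oplus\ZZ/2)\qquad\text{and}\qquad\bigoplus_{n\geq 1}(\ZZ/8\oplus\ZZ/4)
\]
have equivalent Sch\"utzenberger categories and inequivalent Karoubi envelopes, and so do their locally finite subsemigroups of finitary endomorphisms. On the other hand, the answer is positive as soon as one of the two semigroups is finite or, more generally, compact. It is also positive if one of them is commutative, is a stable monoid, or satisfies suitable ascending chain conditions (Theorem~\ref{t:converse}). Finite semigroups are the ones that arise from sofic shifts in~\cite{CSflow}.

Section~\ref{s:prelim} fixes categorical terminology. Dual pairs are introduced in Section~\ref{s:dual}, and the main theorem is proved in Section~\ref{s:main}. The counterexamples occupy Section~\ref{s:counter}, which can be read directly after Section~\ref{s:dual}. The last two sections contain the positive results, first for semigroups and then for their actions.

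\section{Categorical preliminaries}\label{s:prelim}

Categories are small, or are tacitly replaced by equivalent small ones. Arrows are composed from right to left, and $\simeq$ denotes equivalence of categories. If $\cK$ and $\cK'$ are sets of arrows, then $\cK\cK'$ is the set of all composites $kk'$ with $k\in\cK$ and $k'\in\cK'$. An \emph{ideal} is a set of arrows closed under composition with arbitrary arrows on either side.

We say that $f$ \emph{lifts along} $e$ if $f=ex$ for some arrow $x$, and that $g$ \emph{extends along} $m$ if $g=xm$ for some arrow $x$. An object is \emph{$\cK$-projective} if each arrow out of it lifts along each arrow of $\cK$ with the same codomain. The dual notion is that of a \emph{$\cK$-injective} object.

A \emph{proper factorization system}~\cite{FK} on a category consists of a set $\cE$ of epimorphisms and a set $\cM$ of monomorphisms, each containing the isomorphisms and closed under composition, subject to two conditions. First, every arrow belongs to $\cM\cE$. Second, if $ge=mf$ with $e\in\cE$ and $m\in\cM$, then there is a \emph{diagonal} $d$ with $de=f$ and $md=g$. We use freely the standard facts that $\cE\cap\cM$ is the set of isomorphisms and that
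\[
gf\in\cE\implies g\in\cE,\qquad\qquad gf\in\cM\implies f\in\cM.
\]
Given a full subcategory $P$, a \emph{$P$-cover} of an object $X$ is an arrow $p\to X$ of $\cE$ with $p\in P$, and a \emph{$P$-hull} of $X$ is an arrow $X\to p$ of $\cM$ with $p\in P$. No minimality is implied by these words.

For a set $\cW$ of arrows of a category $D$, the \emph{category of fractions} $D[\cW\inv]$ has the same objects as $D$ and is generated by the arrows of $D$ and by inverses for the arrows of $\cW$. Every functor on $D$ that inverts $\cW$ factors through it; see~\cite{GZ}.

\section{Sch\"utzenberger categories and dual pairs}\label{s:dual}

\subsection{The factorization system of $\DD(S)$}

We recall the definitions from~\cite{CS}. The objects of $\DD(S)$ are the elements of $S$. An arrow from $t$ to $s$ is a triple $(s,u,t)$ with $u\in sS^1\cap S^1t$, and
\[
(s,xt,t)(t,ty,r)=(s,xty,r)\qquad(x,y\in S^1).
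\]
One has $\DD(S^{op})=\DD(S)^{op}$. The Karoubi envelope $\KK(S)$ is the full subcategory on the set $E(S)$ of idempotents; all idempotent arrows split in $\KK(S)$. We put $LU(S)=E(S)SE(S)$ and say that $S$ has \emph{local units} if $S=LU(S)$.

By~\cite[Theorem~3.5]{CS}, sending $(s,xt,t)$ to the left multiplication $tS^1\to sS^1$ by $x$ is an equivalence from $\DD(S)$ to the category of principal right ideals and \emph{inner} morphisms, that is, left multiplications by elements of $S^1$. By~\cite[Lemma~3.6]{CS}, the arrow $(s,u,t)$ is invertible if and only if $s\mathrel{\gR}u\mathrel{\gL}t$. In particular, the objects isomorphic to idempotents are the regular elements.

\begin{Def}
A \emph{Frobenius structure} $(\cE,\cM,P)$ on a category consists of a proper factorization system $(\cE,\cM)$ and a full subcategory $P$ such that every object has a $P$-cover and a $P$-hull, and every object of $P$ is $\cE$-projective and $\cM$-injective.
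\end{Def}

The factorization system in the next proposition is that of the Freyd completion~\cite{Grandis,Mary}. We include a proof for completeness.

\begin{Prop}\label{p:frobenius}
Let $S$ be a semigroup with local units, and let
\[
\cE_S=\{(s,u,t)\mid u\mathrel{\gR}s\},\qquad \cM_S=\{(s,u,t)\mid u\mathrel{\gL}t\}.
\]
Then $(\cE_S,\cM_S,\KK(S))$ is a Frobenius structure on $\DD(S)$.
\end{Prop}

\begin{proof}
The arrows of $\cE_S$ correspond to the surjective inner morphisms. Hence they are epimorphisms, they include the isomorphisms and they are closed under composition. The dual statements hold for $\cM_S$, and $(s,u,t)=(s,u,u)(u,u,t)\in\cM_S\cE_S$. Suppose that $ge=mf$ with $e\in\cE_S$ and $m=(s,xt,t)\in\cM_S$, and view all arrows as inner morphisms. Choose $y\in S^1$ with $yxt=t$. Since $e$ is onto, the image of $g$ lies in $xtS^1$, and $g$ followed by left multiplication by $y$ is a diagonal.

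If $s=psp'$ with $p,p'\in E(S)$, then $(s,s,p')$ is a cover and $(p,s,s)$ is a hull of $s$. Let $(s,v,p)$ be an arrow with $p\in E(S)$, and let $(s,u,t)\in\cE_S$. Then $v=uz$ for some $z\in S^1$, and $(s,v,p)=(s,u,t)(t,tzp,p)$. Thus idempotents are $\cE_S$-projective and, dually, $\cM_S$-injective.
\end{proof}

\begin{Rmk}\label{r:seven}
This structure is not determined by the category $\DD(S)$. Let $S$ consist of $0$ and the matrix units $e_{ij}$ with $1\leq i\leq j\leq 3$. Between any two objects there is an arrow with middle coordinate $0$. There is a further arrow $e_{kl}\to e_{ij}$ exactly when $i\leq k$ and $j\leq l$. It is then unique, and these further arrows are closed under composition. The pairs $ij$ are ordered componentwise as $11<12<13,22<23<33$, with $13$ and $22$ incomparable. Hence an automorphism of $\DD(S)$ interchanges the idempotent $e_{22}$ and the non-regular element $e_{13}$. This is the interchange of the two exponents in the poset $(\mathbf 2^{\mathbf 2})^{\mathbf 2}$, a phenomenon familiar from the cancellation problem for powers of posets~\cite{JM}.
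\end{Rmk}

\subsection{Dual pairs}

Let $C$ be a category with a proper factorization system $(\cE,\cM)$ and an ideal $\cN$, whose members we call \emph{null} arrows. Let $P$ and $Q$ be full subcategories of $C$.

\begin{Def}
Let $e$ be a $P$-cover and $m$ a $Q$-hull of the same object $X$. The pair $(e,m)$ is \emph{$(P,Q)$-exact} if, for all $f\colon p\to X$ with $p\in P$ and all $g\colon X\to q$ with $q\in Q$,
\begin{align*}
mf\text{ is null}&\iff f\text{ lifts along }e,\\
ge\text{ is null}&\iff g\text{ extends along }m.
\end{align*}
We call $(P,Q)$ a \emph{dual pair} if
\begin{enumerate}
\item[(D1)] every object has a null $P$-cover, a null $P$-hull, a null $Q$-cover and a null $Q$-hull;
\item[(D2)] every $P$-cover and every $Q$-hull belongs to a $(P,Q)$-exact pair, and every $Q$-cover and every $P$-hull belongs to a $(Q,P)$-exact pair.
\end{enumerate}
\end{Def}

The notion of a dual pair is preserved by interchanging $P$ and $Q$, and by passing to $C^{op}$. It is also unaffected by adding isomorphic copies of objects to $C$, or by changing $P$ without changing the isomorphism classes that it meets. So when $P\simeq\KK(S)$ we may assume that $P=\KK(S)$. We then denote an arrow of $P$ by its middle coordinate. Note that if arrows $u,v$ of $P$ satisfy $u=vx$ or $u=xv$ with $x\in S^1$, then multiplying $x$ on both sides by the appropriate idempotents turns this into an equation in $P$.

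Define a category $\Gamma(P)$ as follows. Its objects are the triples $(e,X,m)$, where $e$ is a $P$-cover and $m$ is a $P$-hull of the object $X$ of $C$. An arrow $(e,X,m)\to(e',X',m')$ is an arrow $f\colon X\to X'$ of $C$ such that $fe$ lifts along $e'$ and $m'f$ extends along $m$.

\begin{Lemma}\label{l:gamma}
If $S$ has local units and $P\simeq\KK(S)$, then $\Gamma(P)\simeq\DD(S)$.
\end{Lemma}

\begin{proof}
Assume that $P=\KK(S)$. Send $(e,X,m)$ to $me\in S$, and send $f$ as above to $(m'e',m'fe,me)$. The conditions on $f$ show that this triple is an arrow of $\DD(S)$. If $f'\colon(e',X',m')\to(e'',X'',m'')$ and $m''f'=xm'$, then the composite of the images of $f'$ and $f$ has middle coordinate $xm'fe=m''f'fe$. Thus we have a functor. It is faithful because $e$ is an epimorphism and $m'$ is a monomorphism. If $u=xme=m'e'y$, then there is a diagonal $f$ with $fe=e'y$ and $m'f=xm$, whence $m'fe=u$; so the functor is full. Finally, every element of $S$ is the middle coordinate of an arrow of $P$, and factoring that arrow in $C$ gives surjectivity on objects.
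\end{proof}

\begin{Prop}\label{p:sufficient}
Let $S$ and $T$ be semigroups with local units. If there is a dual pair $(P,Q)$ with $P\simeq\KK(S)$ and $Q\simeq\KK(T)$, then $\DD(S)\simeq\DD(T)$.
\end{Prop}

\begin{proof}
Suppose that $(e,m)$ and $(e',m')$ are exact pairs of the same type, at $X$ and $X'$ respectively. For every $f\colon X\to X'$ we have
\begin{equation}\label{e:trade}
fe\text{ lifts along }e'\iff m'fe\in\cN\iff m'f\text{ extends along }m.
\end{equation}
For each object $(e,X,m)$ of $\Gamma(P)$, choose a $(P,Q)$-exact pair $(e,m^*)$ and a $(Q,P)$-exact pair $(e^*,m)$. By~\eqref{e:trade}, the assignments $(e,X,m)\mapsto(e^*,X,m^*)$ and $f\mapsto f$ define a fully faithful functor $\Gamma(P)\to\Gamma(Q)$. Given an object $(\bar e,X,\bar m)$ of $\Gamma(Q)$, choose exact pairs $(e,\bar m)$ and $(\bar e,m)$. Then~\eqref{e:trade} shows that $1_X$ is an isomorphism between $(\bar e,X,\bar m)$ and the image of $(e,X,m)$. Hence $\Gamma(P)\simeq\Gamma(Q)$, and Lemma~\ref{l:gamma} applies.
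\end{proof}

\begin{Rmk}
By Proposition~\ref{p:frobenius}, $(\KK(S),\KK(S))$ is a dual pair in $\DD(S)$ when all arrows are declared null. Thus Proposition~\ref{p:sufficient} contains~\cite[Corollary~4.6]{CS}.
\end{Rmk}

\section{Extracting a dual pair from an equivalence of Sch\"utzenberger categories}\label{s:main}

Our goal is the converse of Proposition~\ref{p:sufficient}. Throughout this section, $D$ is a category with two Frobenius structures $(\cE_1,\cM_1,P_1)$ and $(\cE_2,\cM_2,P_2)$. Put
\[
\cE_0=\cE_1\cap\cE_2,\quad\cM_0=\cM_1\cap\cM_2,\quad\cA=\cE_1\cap\cM_2,\quad\cB=\cE_2\cap\cM_1.
\]
There are two symmetries at our disposal: interchanging the indices $1$ and $2$, and passing to $D^{op}$. Each of them interchanges $\cA$ and $\cB$.

\begin{Lemma}\label{l:classes}
The following hold.
\begin{enumerate}
\item $\cE_1=\cA\cE_0$, $\cE_2=\cB\cE_0$, $\cM_1=\cM_0\cB$ and $\cM_2=\cM_0\cA$.
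\item $\cA\cB=\cB\cA$. Hence $\cW=\cA\cB$ is closed under composition, and its members are both epimorphisms and monomorphisms.
\item $\cE_0\cW\subseteq\cW\cE_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write an arrow of $\cE_1$ as $me$ with $e\in\cE_2$ and $m\in\cM_2$. Then $m\in\cE_1$, and so $m\in\cA$. Let $c\in\cE_1$ be a $P_1$-cover of the codomain of $e$. By projectivity, $mc=mex$ for some $x$. Thus $c=ex$, and hence $e\in\cE_1$. This proves $\cE_1=\cA\cE_0$, and the rest of the first item follows by symmetry.

Let $a\in\cA$ and $b\in\cB$ with $ba$ defined. Factoring in the second system and using (1), we get $ba=m_0a'b'e_0$ with $m_0\in\cM_0$, $a'\in\cA$, $b'\in\cB$ and $e_0\in\cE_0$. Since $e_0\in\cE_1$ and $b\in\cM_1$, there is a diagonal $d$ with $de_0=a$. Therefore $e_0\in\cM_2\cap\cE_2$ is invertible. Since $a\in\cE_1$ and $m_0\in\cM_1$, there is a diagonal $d'$ with $m_0d'=b$. Therefore $m_0\in\cE_2\cap\cM_2$ is invertible. Thus $\cB\cA\subseteq\cA\cB$, and symmetry gives equality.

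For the last item, note that $\cE_0\cA\subseteq\cE_1=\cA\cE_0$ and $\cE_0\cB\subseteq\cE_2=\cB\cE_0$.
\end{proof}

We make two observations. Let $\cK$ be one of $\cA$, $\cB$, $\cW$. An arrow of $\cK$ with $\cK$-projective codomain is a split epimorphism and a monomorphism, and so it is invertible. Next, if $e\colon X\to Y$ is in $\cE_0$ and $X$ is $\cK$-projective, then so is $Y$. For $\cK=\cA$ or $\cB$, this holds because a square $ge=kf$ with $k\in\cK$ has a diagonal. It then follows for $\cW$, since $\cW$-projective means both $\cA$-projective and $\cB$-projective.

\begin{Lemma}\label{l:coreflection}
For each object $X$ there are arrows $\varepsilon_X\colon LX\to X$ and $\eta_X\colon X\to RX$ in $\cW$ such that $LX$ is $\cW$-projective and $RX$ is $\cW$-injective. If $X\in P_1$, then $\varepsilon_X\in\cB$.
\end{Lemma}

\begin{proof}
The objects of $P_1$ are $\cA$-projective. Factoring a $P_1$-cover according to $\cE_1=\cA\cE_0$, we see that every object receives an arrow of $\cA$ from an $\cA$-projective object. The same is true for $\cB$. So we can choose
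\[
X_3\xrightarrow{\ a_3\ }X_2\xrightarrow{\ b\ }X_1\xrightarrow{\ a_1\ }X
\]
with $a_1,a_3\in\cA$ and $b\in\cB$, where $X_1,X_3$ are $\cA$-projective and $X_2$ is $\cB$-projective. Write $ba_3=a'b'$ with $a'\in\cA$ and $b'\in\cB$. The codomain of $a'$ is $X_1$, so $a'$ is invertible and $ba_3\in\cM_1$. Hence $a_3\in\cM_1\cap\cE_1$ is invertible. Thus $X_2$ is also $\cA$-projective, and we take $\varepsilon_X=a_1b$. If $X\in P_1$, then $a_1$ is invertible. The construction of $\eta_X$ is dual.
\end{proof}

Let $C=D[\cW\inv]$. For $f\colon X\to Y$ in $D$, there is a unique arrow $Lf$ with $\varepsilon_Y(Lf)=f\varepsilon_X$. This makes $L$ a functor, which is faithful because $\varepsilon_X$ is an epimorphism. If $f\in\cW$, then $\varepsilon_Y$ lifts along $f\varepsilon_X\in\cW$, so the monomorphism $Lf$ is a split epimorphism, and hence invertible. Therefore $L$ factors through $C$. It follows that $D\to C$ is faithful, and we regard $D$ as a subcategory of $C$.

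\begin{Lemma}\label{l:fractions}
Let $f\colon X\to Y$ be an arrow of $C$. Then $f\varepsilon_X$ and $\eta_Yf$ belong to $D$. If $X$ is $\cW$-projective, then $f$ belongs to $D$. Moreover, $P_1$ and $P_2$ are full subcategories of $C$.
\end{Lemma}

\begin{proof}
The arrows of the form $\varepsilon_Yh\varepsilon_X\inv$, with $h\colon LX\to LY$ in $D$, are closed under composition. They include the arrows of $D$ and the inverses of the arrows of $\cW$, and so they exhaust $C$. Thus $f\varepsilon_X\in D$ and, dually, $\eta_Yf\in D$. If $X$ is $\cW$-projective, then $\varepsilon_X$ is invertible in $D$, whence $f\in D$. If $X,Y\in P_1$, then $\varepsilon_X\in\cM_1$ and $Y$ is $\cM_1$-injective. Hence $f\varepsilon_X=g\varepsilon_X$ for some $g\in D$, and $f=g$. The case of $P_2$ is symmetric.
\end{proof}

Let $\cE$ be the set of arrows $uev$ of $C$ with $e\in\cE_0$ and $u,v$ invertible in $C$. Define $\cM$ from $\cM_0$ in the same way. By Lemma~\ref{l:classes}, $\cE$ contains $\cE_1\cup\cE_2$ and $\cM$ contains $\cM_1\cup\cM_2$.

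\begin{Lemma}
The pair $(\cE,\cM)$ is a proper factorization system on $C$.
\end{Lemma}

\begin{proof}
We claim that $\varepsilon_Y\inv f\varepsilon_X\in\cE_0$ for every $f\colon X\to Y$ in $\cE$. By Lemma~\ref{l:fractions}, an isomorphism of $C$ between $\cW$-projective objects is an isomorphism of $D$. This proves the claim for invertible $f$, and it remains to consider $f\in\cE_0$. In that case $f\varepsilon_X=we$ with $w\in\cW$ and $e\in\cE_0$, by Lemma~\ref{l:classes}. The codomain of $e$ is $\cW$-projective, so $\varepsilon_Y\inv w$ is an isomorphism of $D$, and the claim follows.

By the claim, $\cE$ is closed under composition. If $ge=g'e$ in $C$, where $e\in\cE_0$ and $g,g'$ have codomain $Z$, then $\eta_Zg$ and $\eta_Zg'$ lie in $D$. They are therefore equal, and so $g=g'$. Thus $\cE$ consists of epimorphisms. The dual statements hold for $\cM$. Every arrow $f=(f\varepsilon_X)\varepsilon_X\inv$ lies in $\cM\cE$, because $f\varepsilon_X\in\cM_1\cE_1$.

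Finally, consider a square $ge=mf$ with $e\in\cE$ and $m\in\cM$. After changing it by isomorphisms, we may assume that $m\in\cM_0$ and, by the claim, that $e$ is an arrow of $\cE_0$ between $\cW$-projective objects. Then the square lies in $D$, where it has a diagonal.
\end{proof}

Let $\cN_{12}$ be the ideal of $C$ generated by the arrows \emph{of $D$} that go from an object of $P_1$ to an object of $P_2$, and define $\cN_{21}$ symmetrically. Since $P_1$ and $P_2$ are full in $C$,
\begin{equation}\label{e:null}
\cN_{12}\cap C(p_1,p_2)=D(p_1,p_2)\qquad(p_1\in P_1,\ p_2\in P_2).
\end{equation}

\begin{Prop}\label{p:necessary}
One has $\cN_{12}=\cN_{21}$. With respect to this ideal and to $(\cE,\cM)$, the pair $(P_1,P_2)$ is a dual pair in $C$.
\end{Prop}

\begin{proof}
Since $LX$ is $\cW$-projective, Lemma~\ref{l:classes}(1) shows that every arrow of $\cE_1\cup\cE_2$ with codomain $LX$ is in $\cE_0$. Choose $e_2\colon p_2\to LX$ in $\cE_2$ and $e_1\colon p_1\to p_2$ in $\cE_1$, with $p_i\in P_i$. Then $e_2\in\cE_0$, so $e_2e_1\in\cE_1$, and hence $e_2e_1\in\cE_0$. Thus $c=\varepsilon_Xe_2e_1$ is a $P_1$-cover of $X$ in $C$ that belongs to $\cN_{12}$. If $X\in P_1$, then $c\in\cB\cE_0=\cE_2$, and so every arrow of $D$ from an object of $P_2$ to $X$ lifts along $c$. This shows that $\cN_{21}\subseteq\cN_{12}$, and equality holds by symmetry. The category $C$, its factorization system and its null ideal are now compatible with both symmetries. Therefore the existence of $c$ yields all of (D1).

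Next let $e\colon p_1\to X$ be in $\cE_1$ and $m\colon X\to p_2$ in $\cM_2$, with $p_i\in P_i$. We show that $(e,m)$ is $(P_1,P_2)$-exact. Let $f\colon p\to X$ be an arrow of $C$ with $p\in P_1$. As $me$ is null, $mf$ is null whenever $f$ lifts along $e$. Conversely, suppose that $mf$ is null, so that $mf\in D$ by~\eqref{e:null}. Then
\[
(mf)\varepsilon_p=m(f\varepsilon_p)
\]
is a square in $D$ with $\varepsilon_p\in\cB\subseteq\cE_2$ and $m\in\cM_2$. Its diagonal $d\in D$ satisfies $d\varepsilon_p=f\varepsilon_p$. Hence $f=d$ belongs to $D$, and it lifts along $e$ because $p$ is $\cE_1$-projective. This is the first condition for exactness. Applying both symmetries at once turns it into the second.

Finally, let $e\colon p_1\to X$ be any $P_1$-cover in $C$. Factor the arrow $\eta_Xe$ of $D$ as $m_1e_1$ with $e_1\in\cE_1$ and $m_1\in\cM_1$. Then $m_1\in\cE\cap\cM$, so $e=ue_1$ with $u$ invertible in $C$. Choose a $P_2$-hull $m\in\cM_2$ of the codomain of $e_1$. The pair $(e_1,m)$ is exact, and therefore so is $(e,mu\inv)$. The other three cases of (D2) follow by symmetry.
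\end{proof}

We can now prove our main result.

\begin{Thm}\label{t:main}
Let $S$ and $T$ be semigroups with local units. The following are equivalent:
\begin{enumerate}
\item $\DD(S)\simeq\DD(T)$;
\item there is a dual pair $(P,Q)$ with $P\simeq\KK(S)$ and $Q\simeq\KK(T)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition~\ref{p:sufficient} shows that (2) implies (1). Let $G\colon\DD(S)\to\DD(T)$ be an equivalence. On $D=\DD(S)$, take as the first Frobenius structure the one in Proposition~\ref{p:frobenius}. Obtain the second by transport along $G$: put $\cE_2=G\inv(\cE_T)$ and $\cM_2=G\inv(\cM_T)$, and let $P_2$ be the full subcategory of those $s$ for which $G(s)$ is regular. Then $P_1=\KK(S)$ and $P_2\simeq\KK(T)$, and Proposition~\ref{p:necessary} gives (2).
\end{proof}

\section{Equivalent Sch\"utzenberger categories with inequivalent Karoubi envelopes}\label{s:counter}

We now exhibit a dual pair whose members are not equivalent. The construction was suggested by Auslander--Reiten duality, and the description of covers by subgroups below is in the spirit of Auslander's morphisms determined by objects; see~\cite{Auslander,Krause}. The proof uses only classical facts~\cite{Fuchs}: over $\ZZ/2^k$ every module is a direct sum of cyclic modules, the number of summands of each order is an invariant, and free modules are injective. In particular, every module embeds in a free one.

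Let $C$ be either the category of finite $\ZZ/8$-modules or the category of at most countable $\ZZ/8$-modules. Give it the factorization system formed by the surjections and the injections, and call a homomorphism null if it factors through a free module in $C$. For $a\in\{2,4\}$, let $V_a$ be the full subcategory of modules that are direct sums of copies of $\ZZ/8$ and $\ZZ/a$. We write $X[a]=\{x\in X\mid ax=0\}$.

\begin{Prop}\label{p:modules}
The pair $(V_2,V_4)$ is a dual pair in $C$.
\end{Prop}

\begin{proof}
Free modules lie in both subcategories, so (D1) holds. To prove (D2), let $\{a,b\}=\{2,4\}$, in either order. Note that $F[a]=bF$ for every free $\ZZ/8$-module $F$. For a $V_a$-cover $e\colon p\to X$ and a $V_b$-hull $m\colon X\to q$, put
\[
H_e=e(p[a]),\qquad H^m=m\inv(bq).
\]
Both subgroups lie between $bX$ and $X[a]$. We establish four claims.

(i) \emph{A map $f\colon p'\to X$ with $p'\in V_a$ lifts along $e$ if and only if $f(p'[a])\subseteq H_e$.} Necessity is clear. For sufficiency, we lift $f$ on each cyclic summand of $p'$. On a summand $\ZZ/8$ this is possible because $e$ is onto. On a summand $\ZZ/a$ it is possible because the image of a generator has a preimage in $p[a]$.

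(ii) \emph{A map $g\colon X\to q'$ with $q'\in V_b$ extends along $m$ if and only if $g(H^m)\subseteq bq'$.} Again necessity is clear. For sufficiency, write $q'=F\oplus B$, with $F$ free over $\ZZ/8$ and $B$ free over $\ZZ/b$. The component of $g$ in $F$ extends by injectivity. The component in $B$ vanishes on $H^m$, since $bB=0$. As $m$ induces an embedding $X/H^m\to q/bq$ of $\ZZ/b$-modules and $B$ is injective over $\ZZ/b$, this component extends too.

(iii) \emph{A map $h\colon p'\to Y$ with $p'\in V_a$ is null if and only if $h(p'[a])\subseteq bY$.} Indeed, fix a surjection $\pi\colon F\to Y$ in $C$ with $F$ free. Then $h$ is null if and only if it lifts along $\pi$. Since $H_\pi=bY$, we can apply (i).

(iv) \emph{Every subgroup $H$ with $bX\subseteq H\subseteq X[a]$ is of the form $H_e$ and of the form $H^m$.} Take surjections $F\to X$ and $A\to H$ in $C$, with $F$ free over $\ZZ/8$ and $A$ free over $\ZZ/a$. The resulting cover $e\colon F\oplus A\to X$ has $H_e=bX+H=H$. Next take embeddings $X\to F'$ and $X/H\to B$ in $C$, with $F'$ free over $\ZZ/8$ and $B$ free over $\ZZ/b$. The resulting hull $m\colon X\to F'\oplus B$ has $H^m=X[a]\cap H=H$.

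Let $f$ and $g$ be as in (i) and (ii). By (iii), $mf$ is null if and only if $f(p'[a])\subseteq H^m$, and $ge$ is null if and only if $g(H_e)\subseteq bq'$. By (i) and (ii), the pair $(e,m)$ is therefore $(V_a,V_b)$-exact whenever $H_e=H^m$. Now (iv) gives (D2).
\end{proof}

For $a\in\{2,4\}$, let $G_a=\bigoplus_{n\geq1}(\ZZ/8\oplus\ZZ/a)$, and let $M_a$ be the monoid $\End(G_a)$ under composition. Let $S_a$ be the subsemigroup of \emph{finitary} endomorphisms, meaning those that vanish on all but finitely many of the displayed summands. Then $S_a$ is the ascending union of the finite monoids $\End((\ZZ/8\oplus\ZZ/a)^n)$. Hence it is countable and locally finite, it has local units, and its local monoids $eS_ae$ are finite.

\begin{Thm}\label{t:counter}
Let $(S,T)$ be either the pair of monoids $(M_2,M_4)$ or the pair of locally finite semigroups $(S_2,S_4)$. Then $\DD(S)$ and $\DD(T)$ are equivalent, but $\KK(S)$ and $\KK(T)$ are not.
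\end{Thm}

\begin{proof}
Use at most countable modules in the first case and finite modules in the second. For idempotents $e,f$ of $M_a$, restriction identifies $eM_af$ with the set of homomorphisms $fG_a\to eG_a$. If $e,f\in S_a$, then $eM_af=eS_af$. So in both cases $e\mapsto eG_a$ is a fully faithful functor from the Karoubi envelope to $C$. Its values lie in $V_a$, by the uniqueness of decompositions into cyclic modules. Every object of $V_a$ is isomorphic to the image of a projection onto some of the cyclic summands of $G_a$. Thus $\KK(S)\simeq V_2$ and $\KK(T)\simeq V_4$, and Propositions~\ref{p:modules} and~\ref{p:sufficient} give $\DD(S)\simeq\DD(T)$.

The object $\ZZ/2$ of $V_2$ has exactly two endomorphisms. In $V_4$, the zero module has one endomorphism and every other object has at least four. Hence $V_2$ and $V_4$ are not equivalent.
\end{proof}

\section{Recovering the Karoubi envelope}\label{s:converse}

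\subsection{Ghosts}

Fix a dual pair $(P,Q)$ in a category $C$. In this section the letters $p$ and $q$, with or without decorations, denote objects of $P$ and of $Q$, respectively. Call an object of one of these two subcategories \emph{unmatched} if it is not isomorphic in $C$ to an object of the other. If there are no unmatched objects, then $P\simeq Q$.

\begin{Lemma}\label{l:basic}
Let $X$ be an object of $C$. The following statements hold, as do their duals and the statements obtained by interchanging $P$ and $Q$.
\begin{enumerate}
\item Every null arrow $p\to X$ lifts along every $P$-cover of $X$.
\item There is a $P$-cover of $X$ along which every arrow $p\to X$ lifts.
\item If $g\colon X\to q$ is such that $gf$ is null for all arrows $f\colon p\to X$, then $g$ is null.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first item holds because every $P$-cover belongs to an exact pair. Let $m$ be a null $Q$-hull of $X$, and let $(e,m)$ be $(P,Q)$-exact. Then $mf$ is null for every $f\colon p\to X$, so $e$ is as required in (2). If $g$ is as in (3), then $ge$ is null, so $g$ extends along $m$ and is itself null.
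\end{proof}

Borrowing a word from homotopy theory, we call an arrow $g\colon p\to q$ a \emph{ghost} if $h'gh$ is null for all $h\colon q'\to p$ and all $h'\colon q\to p'$. Ghosts are closed under composition with arrows of $P$ on the right and with arrows of $Q$ on the left.

\begin{Lemma}\label{l:ghost}
Each $p\in P$ has a $Q$-hull $m_p$, and each $q\in Q$ has a $P$-cover $e_q$, such that the following are equivalent for every $g\colon p\to q$:
\begin{enumerate}
\item $g$ is a ghost;
\item $gh$ is null for all $h\colon q'\to p$;
\item $g$ extends along $m_p$;
\item $h'g$ is null for all $h'\colon q\to p'$;
\item $g$ lifts along $e_q$.
\end{enumerate}
In particular, $m_p$ and $e_q$ are ghosts. If idempotents split in $P$ and in $Q$, then $m_p$ is not null for unmatched $p$, and $e_q$ is not null for unmatched $q$.
\end{Lemma}

\begin{proof}
Items (1) and (2) are equivalent by the dual of Lemma~\ref{l:basic}(3). Using Lemma~\ref{l:basic}(2), choose a $Q$-cover $a\colon q_1\to p$ along which all arrows $q'\to p$ lift, and a $P$-cover $a'\colon p_1\to q_1$ along which all arrows $p'\to q_1$ lift. Let $(aa',m_p)$ be $(P,Q)$-exact. Then (2) holds if and only if $ga$ is null. By Lemma~\ref{l:basic}(3), this happens if and only if $gaa'$ is null, which is equivalent to (3) by exactness.

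If $m_p$ is null, then $1_p$ lifts along $aa'$, so $p$ is a retract of $q_1$. If idempotents split in $Q$, it follows that $p$ is isomorphic to an object of $Q$. The remaining assertions are obtained by passing to $C^{op}$ and interchanging $P$ and $Q$, which together preserve the notion of a ghost.
\end{proof}

The next lemma extracts two kinds of unbounded growth inside $P$ from a single unmatched object.

\begin{Lemma}\label{l:growth}
Suppose that idempotents split in $P$ and in $Q$, and that there is an unmatched object.
\begin{enumerate}
\item There is an infinite sequence $j_n\colon p_n\to p_{n+1}$ $(n\geq1)$ of null arrows of $\cM$, none of which is a split monomorphism.
\item There is an arrow $s\colon p_0\to p^+$ of $P$ with the following property. Let $U$ be the set of those $p\in P$ for which there are $x\colon p_0\to p$ and $y\colon p\to p_0$ with $syx=s$. Then $p_0\in U$, and for each $p\in U$ there is a non-invertible arrow $p\to p'$ of $\cM$ with $p'\in U$.
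\end{enumerate}
\end{Lemma}

\begin{proof}
If $p$ is unmatched, then $m_p\colon p\to q$ is a ghost that is not null. By Lemma~\ref{l:ghost}(4), there is no isomorphism $q\to p'$, and so $q$ is unmatched. Interchanging $P$ and $Q$, we see that every unmatched $q$ has an arrow of $\cM$ to an unmatched $p'$. Hence both subcategories contain unmatched objects. The composite $p\to q\to p'$ lies in $\cM$ and is null, again by Lemma~\ref{l:ghost}(4). If it were split, then $1_p$, and hence $m_p$, would be null. Iterating this construction proves the first item.

For the second, let $q_0$ be unmatched, and let $g_0\colon p_0\to q_0$ be the ghost $e_{q_0}$, which is not null. Put $s=ig_0$, where $i$ is a $P$-hull of $q_0$. The equation $syx=s$ is then equivalent to $g_0yx=g_0$. Clearly $p_0\in U$.

Let $p\in U$, with $x$ and $y$ as in the statement, and consider $m_p\colon p\to q$ and $e_q\colon p'\to q$. As $m_p$ is a ghost, $m_p=e_qj$ for some $j\colon p\to p'$, and $j\in\cM$. As $g_0y$ is a ghost, $g_0y=hm_p$ for some $h\colon q\to q_0$. As $he_q$ is a ghost, $he_q=g_0y'$ for some $y'\colon p'\to p_0$. Therefore
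\[
g_0y'jx=he_qjx=hm_px=g_0yx=g_0,
\]
and so $p'\in U$. If $j$ were invertible, then $m_p\in\cE\cap\cM$ would be invertible. Then $1_q=m_pm_p\inv$ would be null by Lemma~\ref{l:ghost}(2), and so would $g_0=hm_px$, a contradiction.
\end{proof}

\subsection{Stable semigroups}

A semigroup $S$ is \emph{stable} if $sx\mathrel{\gJ}s$ implies $sx\mathrel{\gR}s$, and $xs\mathrel{\gJ}s$ implies $xs\mathrel{\gL}s$. In that case $\gJ=\mathscr D$. It is \emph{group-bound} if each element has a power that lies in a subgroup. By a \emph{compact} semigroup we mean one with a compact Hausdorff topology for which multiplication is jointly continuous. It is well known that compact semigroups, group-bound semigroups and commutative semigroups are stable; see~\cite{qtheor} for background on stability.

Suppose now that $P=\KK(S)$. For each $p\in P$, choose a null $P$-cover $c_p$ and a null $P$-hull $i_p$ of $p$, and put $s_p=i_pc_p\in S$.

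\begin{Lemma}\label{l:stable}
Let $S$ be stable, and let $j\colon p\to p'$ belong to $\cM$. Then $s_p\leq_{\gJ}s_{p'}$, and the inequality is strict unless $j$ is invertible.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:basic}(1) and its dual, there are arrows $x,y$ of $P$ with $jc_p=c_{p'}x$ and $i_p=yi_{p'}j$. Thus $s_p=yi_{p'}jc_p=ys_{p'}x$. If $s_p\mathrel{\gJ}s_{p'}$, then $s_{p'}x\mathrel{\gJ}s_{p'}$, and stability gives an arrow $z$ of $P$ with $s_{p'}=s_{p'}xz$. Cancelling the monomorphism $i_{p'}$, we obtain $c_{p'}=c_{p'}xz=jc_pz$. Hence $j\in\cE\cap\cM$.
\end{proof}

In the next theorem, nothing is assumed about $T$ beyond local units, and the equivalence in the compact case is not required to be continuous.

\begin{Thm}\label{t:converse}
Let $S$ and $T$ be semigroups with local units, and suppose that $S$ satisfies at least one of the following conditions:
\begin{enumerate}
\item $S$ is compact (for instance, finite);
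\item $S$ is stable and finitely generated as a two-sided ideal (for instance, a stable monoid);
\item $S$ is stable and has the ascending chain condition on principal two-sided ideals;
\item $S$ is group-bound and has the ascending chain condition on the ideals $SeS$ with $e\in E(S)$;
\item $S$ is commutative.
\end{enumerate}
Then no dual pair $(P,Q)$ with $P\simeq\KK(S)$ and $Q\simeq\KK(T)$ has an unmatched object. Consequently, $\DD(S)\simeq\DD(T)$ if and only if $\KK(S)\simeq\KK(T)$.
\end{Thm}

\begin{proof}
The last assertion follows from the first, together with Theorem~\ref{t:main} and~\cite[Corollary~4.6]{CS}. Assume that $P=\KK(S)$ and that there is an unmatched object. In all five cases $S$ is stable. Let $j_n$, $s$ and $U$ be as in Lemma~\ref{l:growth}, and write $p\preceq p'$ if there is an arrow $p\to p'$ in $\cM$. By Lemma~\ref{l:stable}, $p\preceq p'$ implies $s_p\leq_{\gJ}s_{p'}$, and
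\begin{equation}\label{e:nomax}
\text{for each $p\in U$ there is $p'\in U$ with $p\preceq p'$ and $s_p<_{\gJ}s_{p'}$.}
\end{equation}
This already contradicts (3).

Suppose that (1) holds. We have $U=\{p\in E(S)\mid s\in sSpS\}$, which is closed because it is a projection of a closed subset of $S^3$. We claim that $p\preceq p'$ if and only if $i_p\in Sp'S$. Indeed, the null arrow $i_p$ extends along any arrow $p\to p'$ of $\cM$. Conversely, if $i_p\in Sp'S$, then $i_p$ factors in $P$ through an arrow $p\to p'$, which must lie in $\cM$. It follows that the set $U_p=\{p'\in U\mid p\preceq p'\}$ is closed for each $p\in U$. As $p$ ranges over a chain in $(U,\preceq)$, the sets $U_p$ are non-empty and nested. By compactness they have a common point, which is an upper bound for the chain. Zorn's lemma now gives $p\in U$ such that $p'\preceq p$ for all $p'\in U_p$. This contradicts~\eqref{e:nomax}.

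Suppose that (2) holds. Since $S$ has local units, $S=SFS$ for a finite set $F\subseteq E(S)$. Each $p\in U$ can be written as $p=ufv=(puf)(fvp)$ with $f\in F$, and so it is a retract of $f$ in $P$. Then $f\in U$ and $p\preceq f$. Hence every element of $\{s_p\mid p\in U\}$ is $\gJ$-below an element of the finite subset $\{s_f\mid f\in F\cap U\}$. This again contradicts~\eqref{e:nomax}.

Suppose that (4) holds. The null arrow $j_n$ extends along the $P$-hull $j_{n+1}j_n$, so $j_n=w_nj_n$ for some $w_n\in Sj_{n+1}$. Let $z_n$ be the identity of a subgroup containing a power of $w_n$. Then $z_nj_n=j_n$, and so $j_n\leq_{\gJ}z_n\leq_{\gJ}j_{n+1}$ for all $n$. By the chain condition, some $j_n$ is $\gJ$-equivalent to an idempotent, and hence is regular. From $j_nxj_n=j_n$ we deduce that the monomorphism $j_n$ splits, a contradiction.

Finally, suppose that (5) holds, and write $j_1=(p',u,p)$. Commutativity gives $j_1(p,pp',p)=j_1$, whence $pp'=p$. Thus $j_1=(p',p,p)(p,u,p)$. The factor $(p,u,p)$ is an endomorphism in $\cM$, so it is invertible by Lemma~\ref{l:stable}. The factor $(p',p,p)$ has left inverse $(p,p,p')$. Hence $j_1$ splits, and this contradiction completes the proof.
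\end{proof}

Since $\KK(S)=\KK(LU(S))$, we obtain the following.

\begin{Cor}
Let $S$ be a finite semigroup and $T$ any semigroup. Then $\KK(S)\simeq\KK(T)$ if and only if $\DD(LU(S))\simeq\DD(LU(T))$.\qed
\end{Cor}

In particular, if $S(\mathscr X)$ denotes the syntactic semigroup of a sofic shift $\mathscr X$, then the category $\DD(LU(S(\mathscr X)))$ distinguishes exactly the same sofic shifts as the flow invariant $\KK(S(\mathscr X))$ of~\cite{CSflow}.

\begin{Rmk}
The monoid $M_2$ shows that stability cannot be omitted from condition (2) of Theorem~\ref{t:converse}. The semigroup $S_2$ is group-bound, so it shows that finite generation cannot be omitted from (2), nor the chain conditions from (3) and (4). Local units are needed even for finite commutative semigroups. Indeed, the two-element null semigroup and the two-element semilattice have isomorphic Sch\"utzenberger categories, whereas their Karoubi envelopes have one and two isomorphism classes of objects, respectively.
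\end{Rmk}

\section{Recovering actions of $\KK(S)$ from actions of $\DD(S)$}

Let $S$ act on the right of a set $X$. Following~\cite[Section~5]{CS}, let $\mathbb B_X$ be the presheaf on $\DD(S)$ with $\mathbb B_X(s)=Xs$, in which $(s,u,t)$ acts as the map $Xs\to Xt$ given by $xs\mapsto xu$. Let $\mathbb A_X$ be its restriction to $\KK(S)$. Two presheaves $\mathbb A$ and $\mathbb A'$ are \emph{equivalent}, written $\mathbb A\sim\mathbb A'$, if $\mathbb A\cong\mathbb A'\circ G$ for some equivalence $G$ between their underlying categories. This is an equivalence relation. For semigroups with local units, $\mathbb A_X\sim\mathbb A_Y$ implies $\mathbb B_X\sim\mathbb B_Y$, by~\cite[Corollary~5.7]{CS}. The converse fails in general, as one sees by letting the semigroups of Theorem~\ref{t:counter} act on a point.

\begin{Thm}
Let $S$ and $T$ be semigroups with local units, acting on sets $X$ and $Y$ respectively. Suppose that $S$ satisfies one of the conditions of Theorem~\ref{t:converse}. Then $\mathbb A_X\sim\mathbb A_Y$ if and only if $\mathbb B_X\sim\mathbb B_Y$.
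\end{Thm}

\begin{proof}
Only sufficiency needs proof. Suppose that $\mathbb B_X\cong\mathbb B_Y\circ G$ for an equivalence $G\colon\DD(S)\to\DD(T)$, and give $D=\DD(S)$ the two Frobenius structures used in the proof of Theorem~\ref{t:main}. The map $xs\mapsto xu$ is injective if $u\mathrel{\gR}s$, and it is onto $Xt$ if $u\mathrel{\gL}t$. The same is true for the action of $T$. Therefore $\mathbb B_X$ sends $\cE_1\cup\cE_2$ to injections and $\cM_1\cup\cM_2$ to surjections. In particular, it inverts $\cA$ and $\cB$, and so it extends to a presheaf $\mathbb B$ on $C=D[\cW\inv]$.

By Proposition~\ref{p:necessary} and Theorem~\ref{t:converse}, the full subcategories $P_1$ and $P_2$ meet the same isomorphism classes of $C$. Their inclusions into the full subcategory on the union of their objects are thus equivalences, and hence $\mathbb B|_{P_1}\sim\mathbb B|_{P_2}$. Now $\mathbb B|_{P_1}=\mathbb A_X$. Moreover, $G$ restricts to an equivalence from $P_2$ to the full subcategory of regular elements of $\DD(T)$, and the inclusion of $\KK(T)$ in that subcategory is an equivalence. Hence $\mathbb B|_{P_2}\sim\mathbb A_Y$, and we conclude that $\mathbb A_X\sim\mathbb A_Y$.
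\end{proof}

\end{document}
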